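\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{Rates of convergence and divergence of\\ Kleinian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

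\begin{document}
\maketitle

\begin{abstract}
Ito determined which sequences of Kleinian punctured torus groups converge. We strengthen his criterion to an asymptotic formula, valid on every surface of finite type, for quasi-Fuchsian groups that have a short multicurve and are bounded on its complement. For a convergent sequence the formula gives the limit and the rate of convergence. For a divergent sequence it gives the growth of every length and the limiting measured lamination. For punctured torus groups we obtain the optimal error term, uniformly in the end invariants, and hence an asymptotically exact form of Minsky's Pivot Theorem.
\end{abstract}

\section{Introduction}

A basic problem about Kleinian groups is to read off the behavior of a sequence from its end invariants. Let $S$ be an oriented hyperbolic surface of finite type. Let $\D(S)$ be the space of conjugacy classes of discrete faithful representations of $\pi_1(S)$ in $G=\mathrm{PSL}_2(\C)$ that are parabolic at the punctures. Its interior consists of the quasi-Fuchsian groups $Q(X,Y)$, where $X,Y\in\T(S)$. Following Anderson and Canary \cite{AC}, McMullen \cite{Mc} found convergent sequences whose two end invariants tend to the same simple closed curve $c$.

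For the once-punctured torus, Ito \cite{It1} decided the convergence of every sequence $Q(x_n,y_n)$ with $(x_n,y_n)\to(c,c)$. It diverges if the length of $c$ tends to zero on either side. If the lengths are bounded below, let $\tau$ be the Dehn twist about $c$, and suppose that $\tau^{k_n}x_n$ and $\tau^{l_n}y_n$ have limits other than $c$. Then the sequence converges exactly when $(p+1)k_n-pl_n$ is eventually constant for some integer $p$. Ohshika \cite{Oh} extended this to general surfaces, and Brock, Bromberg, Canary and Lecuire \cite{BBCL} characterized the sequences in $\D(S)$ that have a convergent subsequence. These criteria are qualitative. Our aim is to find how fast a convergent sequence converges, and how fast and in what direction a divergent one escapes.

We need some notation; precise definitions are in Section 2. Fix a multicurve $c=c_1\cup\dots\cup c_d$, and call the components of $S\sm c$ \emph{pieces}. A representation in which $c$ is parabolic or nearly so is described by its restrictions to the pieces and one complex \emph{gluing parameter} for each $c_j$. Let $\hat M$ be the hyperbolic structure on $(S\times\R)\sm(c\times\{0\})$ with conformal boundary $X,Y$. Its two boundary surfaces give representations $\sigma_X,\sigma_Y$ in which $c$ is parabolic. Write $u_j$ and $v_j$ for their gluing parameters, and put
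$$
\om_j=u_j-v_j,\qquad \ep=\sum_j\frac{\im\om_j}{|\om_j|^2}\le\sum_j\frac1{|\om_j|}.
$$
Here $\im\om_j>0$. Twisting $X$ or $Y$ about $c_j$ just adds an integer to $u_j$ or $v_j$. If $c$ is a pants decomposition, then $u=\Psi(X)$ and $v=\ov{\Psi(Y)}$, where $\Psi:\T(S)\to\C^d$ is the Maskit embedding.

We call $(X,Y)$ \emph{$K$-bounded} if the restrictions of $\sigma_X$ to the pieces lie, up to conjugacy, in a given compact set $K$. Twisting about $c$ does not affect this condition, and for a pants decomposition it is automatic. Finally, let $\lam_j$ be the complex length of $c_j$ in $Q(X,Y)$, with $\re\lam_j>0$ and $\im\lam_j\in(-\pi,\pi]$, and put $\om_j'=2\pi i/\lam_j$. The gluing parameter of $Q(X,Y)$ along $c_j$ is defined modulo $\om'_j$.

\begin{thm}\label{main}
For each $K$ there are $\ep_0,C>0$ with the following property. If $(X,Y)$ is $K$-bounded and $\ep\le\ep_0$, then $Q(X,Y)$ is within $C\ep$ of $\sigma_X$ on each piece, and its gluing parameters have representatives $u'_j$ such that, for all $p\in\Z$,
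\begin{align}
|\om'_j-\om_j|&\le C\ep\,\im\om_j,\label{e1}\\
|(u'_j+p\om'_j)-(u_j+p\om_j)|&\le C\ep\,\bigl(1+|\im(u_j+p\om_j)|\bigr).\label{e2}
\end{align}
\end{thm}

The behavior of a sequence is then governed by the two numbers
$$
s_j=\frac{\om_j}{\pi}\sin\frac{\pi u_j}{\om_j},\qquad
t_j=\frac{\om_j}{\pi}\tan\frac{\pi u_j}{\om_j}.
$$
We suppress the index $n$ on these quantities. We write $\ell_\rho$ for real translation length, and $\log^+=\max(\log,0)$.

\begin{thm}\label{seq}
Let $\rho_n=Q(X_n,Y_n)$, where the pairs $(X_n,Y_n)$ are $K$-bounded and $|\om_j|\to\infty$ for every $j$.
\begin{enumerate}
\item The sequence converges if and only if the restrictions of $\sigma_{X_n}$ to the pieces converge and every $t_j$ converges in $\C$. Whenever the $t_j$ are bounded, $\rho_n$ is within $O(\ep)$ of the representation that has the same restrictions as $\sigma_{X_n}$ and has gluing parameters $t_j$.
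\item For every closed curve $\gamma$,
$$
\ell_{\rho_n}(\gamma)=(2+O(\ep))\sum_j i(\gamma,c_j)\log^+|s_j|+O_\gamma(1).
$$
Hence, if $\max_j|s_j|\to\infty$, the sequence converges in the Morgan--Shalen compactification \cite{MoS} if and only if $[\log^+|s_1|:\dots:\log^+|s_d|]$ has a limit $[w_1:\dots:w_d]$. It then converges to the projective lamination $[\sum w_jc_j]$.
\end{enumerate}
\end{thm}

If $c$ is a pants decomposition and $X_n$ tends to a lamination with support $c$, then $|\om_j|\to\infty$ is necessary for convergence. This gives a complete criterion in every genus (Theorem \ref{pants}), which contains Ito's theorem. Corollary \ref{twist} determines all lengths, up to a bounded error, along every sequence $Q(\tau^{nk}X,\tau^{nl}Y)$ of multitwists.

For the once-punctured torus we obtain the best possible error, with no restriction on the end invariants.

\begin{thm}\label{torus}
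Let $S$ be the once-punctured torus, $\pi_1(S)=\langle\alpha,\beta\rangle$ and $c=\alpha$. There are constants $C,R$ such that the following holds for every $\rho=Q(x,y)\in\D(S)$ in which $\alpha$ is not parabolic. Put $u=\Psi(x)$, $\om=\Psi(x)-\ov{\Psi(y)}$ and $\om'=2\pi i/\lam$. Then
$$
|\om'-\om|\le C|\om|^{-2}.
$$
If $|\om|\ge R$, there is $u'$ with $|u'-u|\le C|\om|^{-2}$ such that a lift of $\rho$ to $\mathrm{SL}_2(\C)$ satisfies
\begin{equation}\label{traces}
\tr\rho(\alpha)=2\cos\frac\pi{\om'},\qquad
\tr\rho(\alpha^k\beta)=2i\cot\frac{\pi}{\om'}\,\sin\frac{\pi(u'+k)}{\om'}\quad(k\in\Z).
\end{equation}
Neither bound can be replaced by $o(|\om|^{-2})$.
\end{thm}

\begin{rem}
Minsky's Pivot Theorem \cite{Mi} locates $2\pi i/\lam$ up to a bounded hyperbolic distance. The closest precedent for Theorems \ref{main} and \ref{torus} is \cite[Theorem 5.1]{It2}, which is based on Bromberg's local model \cite{Brom}. Near an interior point of the Maskit slice of the punctured torus, it gives errors $o(1)$ for $u$ and $o(\im\om)$ for $\om$. Estimates of the type \eqref{e1} go back to Neumann--Zagier \cite{NZ}, Hodgson--Kerckhoff \cite{HK} and Magid \cite{Mag}. The new point in Theorem \ref{main} is \eqref{e2}, which is uniform in $p$ and so applies to divergent sequences. The passage from Fenchel--Nielsen twists to plumbing parameters appears in \cite{PP,Mal}.
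\end{rem}

\begin{rem}
The error $O(\ep)$ in Theorem \ref{seq}(1) has the exact order on every surface when the $\im\om_j$ are bounded. We have not proved that $\ep$ can always be replaced by the smaller quantity $\max_j|\om_j|^{-2}$. Theorem \ref{sharp} gives a stronger bound on the gluing parameters for a class of end invariants in every genus. We also give no general formula when the restrictions to the pieces diverge.
\end{rem}

Our main tool is the effective filling theorem of Futer, Purcell and Schleimer \cite{FPS}. It provides a nearly isometric map from a cusp torus of $\hat M$ to a torus around the geodesic $c_j$. In flat coordinates this is a map $f:\C\to\C$ with $f(z+1)=f(z)+1$ and $f(z+\om_j)=f(z)+\om_j'$. The first relation is exact, so errors accumulate only in the imaginary direction, however much twisting there is. This gives \eqref{e2}. For Theorem \ref{torus} we note that the error is holomorphic in the end invariants, and apply the Phragm\'en--Lindel\"of principle.

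Section 2 sets up the coordinates. Section 3 proves Theorem \ref{main}, and Section 4 proves Theorem \ref{seq}. Section 5 treats pants decompositions and recovers Ito's criterion. The optimal estimates are in Section 6.

\section{Preliminaries}

\subsection{Frames}

For $|\lam|<1$ put
$$
N_\lam=\begin{pmatrix}0&1\\ \lam^2/4&0\end{pmatrix},\qquad
E_\lam(z)=e^{zN_\lam}=\begin{pmatrix}\cosh\frac{\lam z}2&\frac2\lam\sinh\frac{\lam z}2\\[2pt] \frac\lam2\sinh\frac{\lam z}2&\cosh\frac{\lam z}2\end{pmatrix}.
$$
These are holomorphic in $\lam^2$ and $z$, and $E_0(z)$ is translation by $z$. For $\lam\neq0$, the element $E_\lam(1)$ has complex length $\pm\lam$, and $E_\lam(z)$ is trivial in $G$ exactly when $z\in(2\pi i/\lam)\Z$. In all cases the centralizer of $E_\lam(1)$ is $Z_\lam=\{E_\lam(z):z\in\C\}$.

\begin{lem}\label{conj}
If $A=E_0(1)+O(\delta)$ with $\delta$ small, then $g^{-1}Ag=E_\lam(1)$, where $\lam^2=O(\delta)$ and $g=1+O(\delta)$ depend holomorphically on $A$.
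\end{lem}

\begin{proof}
The matrix $L=\log A=N_0+O(\delta)$ is traceless, so $L^2$ is a scalar $\lam^2/4$. Let $g$ have columns $Le_2$ and $e_2$. Then $g^{-1}Lg=N_\lam$.
\end{proof}

\begin{defn}
A \emph{frame} for a pair $A,B\in G$ is an element $F\in G$ such that $F^{-1}AF=E_\lam(1)$ for some $|\lam|<1$, and such that the entries of $F^{-1}BF$ satisfy $B_{11}=B_{22}$ and $4|B_{21}|>|\lam^2B_{12}|$.
\end{defn}

A pair has at most one frame. Indeed, replace $F$ by $FE_\lam(z)$. If $\lam=0$, then $B_{11}-B_{22}$ changes by $-2zB_{21}$. If $\lam\ne0$, it varies as a linear combination of $e^{\lam z}$ and $e^{-\lam z}$, and it vanishes identically only if $F^{-1}BF\in Z_\lam$, which the inequality excludes. So the only other zero is $z=\pi i/\lam$ modulo $2\pi i/\lam$, and there the inequality is reversed.

If $A$ is parabolic and $B$ moves its fixed point, the computation for $\lam=0$ shows that a frame exists. By Lemma \ref{conj} and the implicit function theorem, nearby pairs also have frames, and these depend holomorphically on the pair.

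\subsection{Gluing parameters}

For each $j$ choose a lift $\tilde c_j$ to the universal cover of $S$, and a generator $a_j$ of its stabilizer. Let $H_j^-$ and $H_j^+$ be the stabilizers of the two lifted pieces adjacent to $\tilde c_j$. Choose $b_j^\pm\in H_j^\pm\sm\langle a_j\rangle$. If the piece is a pair of pants, we take $a_j,b_j^\pm,(a_jb_j^\pm)^{-1}$ to be standard boundary generators.

Let $\rho$ be a representation such that the pairs $\rho(a_j),\rho(b_j^\pm)$ have frames $F_j^\pm$. Its \emph{gluing parameter} $z_j$ along $c_j$ is defined by
$$
F_j^+=F_j^-E_{\lam_j}(z_j).
$$
We normalize $\rho|H_j^\pm$ by conjugating its frame to $1$, and normalize $\rho$ by $F_1^-=1$. Distances between representations are measured on the normalized matrices of fixed finite generating sets.

Following a path in the Bass--Serre tree of $c$ expresses each $\rho(\gamma)$ as a fixed word in the matrices $E_{\lam_j}(\pm z_j)$ and in matrices that depend holomorphically on the restrictions to the pieces. Thus these data determine $\rho$ holomorphically. The $z_j$ can be prescribed freely.

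\subsection{Drilled manifolds and the Maskit embedding}

By hyperbolization and Ahlfors--Bers theory, $(S\times\R)\sm(c\times\{0\})$ has a unique geometrically finite structure $\hat M=\HH^3/\hat\Gamma$ with conformal boundary $X,Y$ whose only cusps are at $c$ and the punctures. Its boundary surfaces are incompressible and give $\sigma_X,\sigma_Y:\pi_1(S)\to\hat\Gamma$.

These two surfaces are parallel away from $c$. So, for a given $j$, we may assume that $\sigma_X=\sigma_Y$ on $H_j^-$, and that on $H_j^+$ they differ by conjugation by the meridian of $c_j$. In the frame $F_j^-$, the cusp group is therefore generated by $E_0(1)$ and the meridian $E_0(\om_j)$. Since $\T(S)^2$ is connected, the sign of $\im\om_j$ is constant. We label the sides $\pm$ so that it is positive. Then $\ep^{-1/2}$ is the total normalized length of the meridians, in the sense of \cite{FPS}.

Let $\tau_j$ be the Dehn twist about $c_j$, in the suitable direction. As in Kerckhoff--Thurston \cite{KT}, replacing $(X,Y)$ by $(\tau_j^kX,\tau_j^lY)$ changes only the marking of $\hat M$. It adds $k$ to $u_j$ and $l$ to $v_j$, and leaves the other data unchanged.

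Suppose that $c$ is a pants decomposition. The restrictions to the pieces are then rigid, and $\sigma_X$ is the terminal $b$-group that uniformizes $X$. Its gluing parameters $u=\Psi(X)$ are Kra's plumbing coordinates, up to an affine normalization. The map $\Psi$ is biholomorphic onto a domain $\M\subset\C^d$. Moreover, for some $H_0$,
\begin{equation}\label{kra}
\{z:\im z_j>H_0\text{ for all }j\}\subset\M\subset\{z:\im z_j>0\text{ for all }j\};
\end{equation}
see \cite{Kr,MS}. The group $\sigma_Y$ is the mirror image of the group for $Y$, so $v=\ov{\Psi(Y)}$. The representation $Q(X,Y)$ depends holomorphically on $(u,v)$.

\subsection{Drilling and filling}

Let $M$ be the quotient manifold of $Q(X,Y)$. By a \emph{$\delta$-inclusion} of the $r$-thick part we mean an orientation-preserving $e^\delta$-bilipschitz embedding $\hat M^{\ge r}\to M$ in the homotopy class of the topological inclusion $\hat M\subset M$. We use the following case of the theorems of Futer, Purcell and Schleimer, which make the drilling theorem of Brock and Bromberg \cite{BB} effective.

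\begin{thm}[{\cite[Section 1]{FPS}}]\label{fps}
Fix $0<r\le\log3$.
\begin{enumerate}
\item There are $\ep_1,C_1>0$ such that, if $\ep\le\ep_1$, then $\hat M^{\ge r}$ has a $C_1\ep$-inclusion.
\item For every $\delta>0$ there is $\ell_0>0$ such that, if $c$ has total length less than $\ell_0$ in $M$, then $\hat M^{\ge r}$ has a $\delta$-inclusion.
\end{enumerate}
\end{thm}

Part (1) is their filling theorem for tame manifolds. Its hypothesis for a $J$-bilipschitz map has the form $\ep^{-1}\ge\max(A,B/\log J+B')$, with constants depending only on $r$. The filled manifold has the same end invariants as $\hat M$, so it is $M$. Part (2) is their drilling theorem. Here we also use Otal's theorem \cite{Ot} that short geodesics in $M$ are unknotted and unlinked, which identifies the drilled manifold with $\hat M$.

\section{Complex lengths and gluing parameters under filling}

Theorem \ref{main} follows from Theorem \ref{fps}(1) and the next proposition.

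\begin{prop}\label{key}
For each $K$ there are $r,\delta_0,C>0$ such that the following holds. If $(X,Y)$ is $K$-bounded and $\hat M^{\ge r}$ has a $\delta$-inclusion with $\delta\le\delta_0$, then the conclusions of Theorem \ref{main} hold with $\delta$ in place of $\ep$.
\end{prop}

We use the upper half-space model, with base point $o=(0,2)$. The following lemma is a hyperbolic version of a result of John \cite{John}.

\begin{lem}\label{john}
Fix $R>1$. If $\delta$ is small and $\phi:B(o,2R)\to\HH^3$ is orientation-preserving and locally $e^\delta$-bilipschitz, then some $g\in G$ satisfies $d(\phi(x),gx)=O_R(\delta)$ on $B(o,R)$.
\end{lem}

\begin{proof}
Lifting geodesic segments gives an $e^\delta$-Lipschitz inverse of $\phi$ on the ball $B(\phi(o),2Re^{-\delta})$, which contains $\phi(B(o,R))$. So $\phi$ changes distances in $B(o,R)$ by $O(\delta)$. Fix four non-coplanar points in $B(o,1)$. Their mutual distances determine them smoothly up to isometry, so some isometry $g$ takes them to within $O(\delta)$ of their images. In the hyperboloid model, the coordinates of any point are linear in the hyperbolic cosines of its distances to four such points. Hence $g$ is within $O(\delta)$ of $\phi$ on $B(o,R)$. It preserves orientation by a degree argument.
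\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
All implied constants depend only on $K$. Let $F_j^\pm$ be the frames of $\sigma_X$, and let
$$
\mathcal F=\{\gamma F_j^-E_0(z):\gamma\in\hat\Gamma,\ z\in\C,\ 1\le j\le d\}.
$$
This set contains every $F_j^+$.

\emph{Step 1: the points $Fo$, for $F\in\mathcal F$, are uniformly thick.}
Conjugate so that $F_j^-=1$. Shimizu's lemma says that if a discrete group contains $E_0(z)$ with $z\ne0$, then every element $B$ of it that moves $\infty$ satisfies $|zB_{21}|\ge1$. Taking $z=1$, we see that elements outside the cusp group move the horoball of height greater than $1$ off itself. Taking $B=\sigma_X(b_j^-)$, which is bounded, we get a positive lower bound for the nonzero vectors of the lattice $\Z+\om_j\Z$. So the horotorus at height $2$ is embedded in $\hat M$, the injectivity radius along it is bounded below, and
\begin{equation}\label{height}
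\im\om_j\ge1/C.
\end{equation}

Choose $R$ so that $o$ is moved less than $R-1$ by $E_0(z)$ for $|z|\le1$, and by the normalized generators of all $\sigma_X(H_j^\pm)$. Then choose $r$ so that all the balls $B(Fo,2R)$, for $F\in\mathcal F$, project into $\hat M^{\ge r}$.

\emph{Step 2: the pieces.}
Let $\psi$ be the $\delta$-inclusion, and let $\theta:\hat\Gamma\to G$ be induced by $\hat M\subset M$. Thus $\rho=\theta\circ\sigma_X$ represents $Q(X,Y)$. The map $\psi$ has a $\theta$-equivariant lift $\tilde\psi$ to the preimage of $\hat M^{\ge r}$ in $\HH^3$. For $F\in\mathcal F$, Lemma \ref{john} gives $\Phi(F)\in G$ within $O(\delta)$ of $\tilde\psi\circ F$ on $B(o,R)$. We choose these so that $\Phi(\gamma F)=\theta(\gamma)\Phi(F)$. Comparing the two approximations to $\tilde\psi$ on $B(F'o,1)$ gives
\begin{equation}\label{cocycle}
\Phi(F)^{-1}\Phi(F')=F^{-1}F'+O(\delta)\qquad\text{if }d(Fo,F'o)\le R-1.
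\end{equation}
Take $F=F_j^\pm$ and $F'=\sigma_X(h)F$, where $h$ is a generator of $H_j^\pm$. Then
$$
\Phi(F)^{-1}\rho(h)\Phi(F)=F^{-1}\sigma_X(h)F+O(\delta).
$$
Frames depend holomorphically on the pair, and $K$ is compact. So $\rho$ has frames
\begin{equation}\label{newframe}
F_j^\pm(\rho)=\Phi(F_j^\pm)(1+O(\delta)).
\end{equation}
Hence $\rho$ is within $O(\delta)$ of $\sigma_X$ on each piece, and $\lam_j^2=O(\delta)$.

\emph{Step 3: flat coordinates on the tube.}
Fix $j$ and drop it from the notation. Conjugate $\hat\Gamma$ and $\rho$ so that $F^-=F^-(\rho)=1$, and write $\Phi_z=\Phi(E_0(z))$. By equivariance and \eqref{cocycle},
$$
\Phi_z^{-1}E_\lam(1)\Phi_z=\Phi_z^{-1}\Phi_{z+1}=E_0(1)+O(\delta).
$$
Lemma \ref{conj} then shows that $\Phi_z\in Z_\lam\cdot(1+O(\delta))$.

The map $(\zeta,t)\mapsto E_\lam(\zeta)(0,t)$ identifies $(\C/\om'\Z)\times(0,2/|\lam|)$ with the complement of the axis of $E_\lam(1)$. Let $\Pi$ be the first coordinate. It is $Z_\lam$-equivariant. It is also uniformly Lipschitz near $o$, since it tends smoothly to vertical projection as $\lam\to0$.

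The point $\tilde\psi(z,2)$ is within $O(\delta)$ of $\Phi_zo$, so it is off the axis. Let $f:\C\to\C$ be the continuous lift of $z\mapsto\Pi\tilde\psi(z,2)$ with $f(0)=O(\delta)$. Then
\begin{equation}\label{phi}
\Phi_z=E_\lam(f(z))(1+O(\delta)).
\end{equation}
For $|z'-z|\le1$, equations \eqref{cocycle} and \eqref{phi} give $E_\lam(f(z')-f(z))=E_\lam(z'-z)+O(\delta)$. So $f(z')-f(z)-(z'-z)$ is within $O(\delta)$ of $\om'\Z$. By continuity in $z'$, it is $O(\delta)$.

Now $\theta$ takes $E_0(1)$ to $E_\lam(1)$ and kills the meridian $E_0(\om)$. Equivariance and the last estimate give
$$
f(z+1)=f(z)+1,\qquad f(z+\om)=f(z)+k\om'
$$
for some integer $k$. Thus $f(z)-z$ has period $1$. Modulo $1$, we can join $0$ to $z$ in at most $2+|\im z|$ steps of length at most $1$. Therefore
\begin{equation}\label{f}
|f(z)-z|\le C\delta(1+|\im z|).
\end{equation}
Taking $z=\om$ and using \eqref{height}, we get $|k\om'-\om|\le C\delta\im\om$. Since $\im\om'>0$, it follows that $k\ge1$.

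\emph{Step 4: $k=1$.}
The horotorus $T=\C/(\Z+\om\Z)$ at height $2$ is embedded in $M$ by $\psi$. So $\tilde\psi$ embeds it in $\HH^3/\langle E_\lam(1)\rangle$, away from the core geodesic. The complement of this geodesic is $T'\times\R$, where $T'=\C/(\Z+\om'\Z)$. The projection $T\to T'$ is induced by $f$, so it has degree $k$. A connected embedded surface in $T'\times\R$ represents zero or a generator of $H_2$. Hence $k=1$, and \eqref{e1} follows.

Finally, $F^+=E_0(u)$. By \eqref{newframe} and \eqref{phi}, the gluing parameter of $\rho$ has a representative $u'=f(u)+O(\delta)$. For every $p$ we then have
$$
u'+p\om'=f(u+p\om)+O(\delta),
$$
and \eqref{f} gives \eqref{e2}.
\end{proof}

\section{Rates of convergence and divergence}

\subsection{Divergent sequences}

We first express lengths in terms of gluing matrices. The argument is a leading-term computation, similar to the one for trace polynomials in \cite{MS}. The norm below is the operator norm of a lift to $\mathrm{SL}_2(\C)$.

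\begin{lem}\label{length}
Let $\rho_n$ be discrete faithful representations of $\pi_1(S)$. Suppose that elements $F_{j,n}^\pm\in G$ make $(F_{j,n}^\pm)^{-1}\rho_n(h)F_{j,n}^\pm$ bounded for each $h\in H_j^\pm$. Put $E_{j,n}=(F_{j,n}^-)^{-1}F_{j,n}^+$. Then, for every $\gamma$,
$$
\ell_{\rho_n}(\gamma)=2\sum_ji(\gamma,c_j)\log\|E_{j,n}\|+O_\gamma(1).
$$
\end{lem}

\begin{proof}
It suffices to prove this along a further subsequence of any given subsequence. If $\gamma$ misses $c$, it is conjugate into some $H_j^\pm$, and its length is bounded.

Otherwise its axis crosses consecutive lifts $e_1,\dots,e_m,e_{m+1}=\gamma e_1$ of curves of $c$. Exactly $i(\gamma,c_j)$ of the first $m$ are lifts of $c_j$. Write $e_i=g_i\tilde c_{j_i}$, with $g_{m+1}=\gamma g_1$. Let $F_i^{\rm in},F_i^{\rm out}$ be the two elements $\rho_n(g_i)F^\pm_{j_i,n}$, in the order in which the axis meets the two sides. Then $\rho_n(\gamma)$ is conjugate to
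$$
\prod_{i=1}^mE_{j_i,n}^{\pm1}D_i,\qquad D_i=(F_i^{\rm out})^{-1}F_{i+1}^{\rm in}.
$$
Each $D_i$ conjugates one bounded sequence of discrete faithful representations of a non-abelian free group to another. Limits of such sequences are discrete and faithful \cite{Jo}, so $D_i$ is bounded, as in \cite[p.~35]{KT}.

Pass to a subsequence along which all the bounded matrices converge, and each $E_{j,n}$ either converges or tends to infinity. Absorb the convergent factors into the $D_i$ and renumber. If no other factors remain, then $\ell_{\rho_n}(\gamma)$ is bounded. Otherwise we may assume that $E_{j_i,n}^{\pm1}/\|E_{j_i,n}\|$ tends to a matrix $R_i$ of rank one. Then
$$
\tr\rho_n(\gamma)\Big/\prod_i\|E_{j_i,n}\|\longrightarrow\pm\tr\prod_iR_iD_i,
$$
where $D_i$ now denotes the limit.

We claim that this trace is nonzero. Conjugated by $F_i^{\rm out}$, the images of the stabilizers of $e_i$ and $e_{i+1}$ converge. The first limit fixes the line $\ker R_i$, and the second fixes the line $D_i(\operatorname{image}R_{i+1})$. The two stabilizers generate a free group of rank two, on which the limit is faithful \cite{Jo}. So these lines are distinct, and $R_iD_iR_{i+1}\neq0$ for all $i$, cyclically. Since the $R_i$ have rank one, the claim follows. The lemma now follows from $\ell=2\log^+|\tr|+O(1)$.
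\end{proof}

For each $j$, choose $p_j\in\Z$ so that $\xi_j=u_j+p_j\om_j$ satisfies $|\re(\xi_j/\om_j)|\le1/2$. Put $\xi'_j=u'_j+p_j\om'_j$.

\begin{proof}[Proof of Theorem \ref{seq}(2)]
Since $\ep\to0$, Theorem \ref{main} applies for large $n$. So Lemma \ref{length} applies to the frames of $\rho_n$. Drop the index $j$. The matrix $E_\lam(u')=E_\lam(\xi')$ has upper right entry $s'=(\om'/\pi)\sin(\pi\xi'/\om')$, up to sign. Its norm is comparable to $\max(1,|s'|)$. It remains to show that
\begin{equation}\label{ss}
\log^+|s'|=(1+O(\ep))\log^+|s|+O(1).
\end{equation}
Put $z=\xi/\om$ and $z'=\xi'/\om'$. Theorem \ref{main} gives
$$
\om'/\om=1+O(\ep),\qquad|\xi'-\xi|\le C\ep(1+|\xi|),\qquad|z'-z|\le C\ep(1+|\im z|).
$$
If $|\im z|\le1$, then $|\re z'|\le3/4$ and $|\im z'|\le2$. So $|s|\asymp|\xi|$ and $|s'|\asymp|\xi'|$, while $1+|\xi'|\asymp1+|\xi|$. If $|\im z|>1$, then $|\im z'|=(1+O(\ep))|\im z|$ and
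$$
\log|s|=\log|\om|+\pi|\im z|+O(1),
$$
and the same formula holds with primes. In both cases \eqref{ss} follows.

Convergence in the Morgan--Shalen compactification means projective convergence of the length functions. So the last assertion holds because the functions $i(\cdot,c_j)$ are linearly independent.
\end{proof}

\subsection{Convergent sequences}

When $|\om_j|\to\infty$, the sequences $s_j$, $t_j$ and $\xi_j$ are either all bounded or all unbounded. In the bounded case,
\begin{equation}\label{txi}
t_j=\xi_j+O(|\om_j|^{-2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{seq}(1)]
If some $t_j$ is unbounded, then so is $s_j$, and $\rho_n$ does not converge by part (2). Suppose that all the $t_j$ are bounded. By \eqref{height} we have $|\om_j|^{-2}=O(\ep)$. So Theorem \ref{main} and \eqref{txi} give $\xi'_j=t_j+O(\ep)$ and $\lam_j^2=O(\ep)$, and therefore
$$
E_{\lam_j}(u'_j)=E_0(t_j)+O(\ep).
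$$
By Section 2.2, $\rho_n$ is within $O(\ep)$ of the representation with the restrictions of $\sigma_{X_n}$ and gluing parameters $t_j$. These representations converge exactly when their data do.
\end{proof}

Note that $|\tr^2\rho_n(a_j)-4|\asymp|\om_j|^{-2}$. If the $\im\om_j$ are bounded, then $\ep\asymp\max_j|\om_j|^{-2}$, so the distance just estimated has order exactly $\ep$.

\subsection{Multitwists}

For $k\in\Z^d$ write $\tau^k=\prod_j\tau_j^{k_j}$.

\begin{cor}\label{twist}
Fix $X,Y\in\T(S)$ and $k,l\in\Z^d$, and let $\rho_n=Q(\tau^{nk}X,\tau^{nl}Y)$. Put
$$
I=\{j:k_j=l_j\},\qquad J=\{j\notin I:k_j-l_j\text{ does not divide }k_j\}.
$$
For $j\in I$, let $L_j>0$ be the length of $c_j$ in the manifold with conformal boundary $X,Y$ that is drilled along the curves $c_i$, $i\notin I$. Then
$$
\ell_{\rho_n}(\gamma)=n\sum_{j\in I}|k_j|L_j\,i(\gamma,c_j)+2\log n\sum_{j\in J}i(\gamma,c_j)+O_\gamma(1).
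$$
If $I=J=\emptyset$, then $\rho_n$ converges, and its distance from the limit has order exactly $n^{-2}$.
\end{cor}

\begin{proof}
Suppose first that $I=\emptyset$. The restrictions to the pieces are constant, $\ep\asymp n^{-2}$, and $u_j/\om_j\to k_j/(k_j-l_j)$. For $j\in J$ this gives $|s_j|\asymp n$. For $j\notin J$, the number $\xi_j$ is eventually constant. Now apply Theorem \ref{seq} and \eqref{txi}.

In general, $\rho_n$ is the re-marking by $\prod_{j\in I}\tau_j^{nk_j}$ of a sequence $\rho_n^*$ of the kind just treated, for the multicurve $\bigcup_{j\notin I}c_j$. Apply Lemma \ref{length} to $\rho_n$ and the whole of $c$. For $j\notin I$, the re-marking does not change $E_{j,n}$. For $j\in I$, we may take $E_{j,n}$ to be the $\pm nk_j$-th power of the normalized matrix $\rho_n^*(a_j)$. By Theorem \ref{main}, this matrix converges to a loxodromic and has length $L_j+O(n^{-2})$. Hence $2\log\|E_{j,n}\|=n|k_j|L_j+O(1)$.
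\end{proof}

Thus, if $I=\emptyset$ and $J\neq\emptyset$, the limit in the compactification is $[\sum_{j\in J}c_j]$. Its weights are equal, whatever the speeds of twisting.

\section{Pants decompositions and the Maskit embedding}

In this section $c$ is a pants decomposition. Thus $K$-boundedness is automatic, $u=\Psi(X)$, and $\om=\Psi(X)-\ov{\Psi(Y)}$. Theorem \ref{fps}(2) and Proposition \ref{key} show that, along any sequence,
\begin{equation}\label{converse}
\ell_{\rho_n}(c)\to0\quad\Longrightarrow\quad|\om_j|\to\infty\text{ for all }j.
\end{equation}
Indeed, they give $\lam_j\to0$ and $\om_j'/\om_j\to1$.

\begin{thm}\label{pants}
Suppose that $X_n$ converges in Thurston's compactification to a lamination with support $c$, and let $Y_n$ be arbitrary. Then $Q(X_n,Y_n)$ converges if and only if, for every $j$, we have $|\om_j|\to\infty$ and $t_j$ converges in $\C$. The limit has $c$ parabolic and gluing parameters $\lim t_j$.
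\end{thm}

\begin{proof}
By Theorem \ref{seq} and \eqref{converse}, it suffices to show that $c$ is parabolic in any limit $\rho$ of $\rho_n=Q(X_n,Y_n)$. By \cite[Theorem 2.2]{Th}, there are measured laminations $\nu_n\to\nu$ such that $\nu$ has support $c$ and $\ell_{X_n}(\nu_n)\to0$. Bers' inequality \cite{Be} gives $\ell_{\rho_n}(\nu_n)\le2\ell_{X_n}(\nu_n)$. Length is continuous on $\D(S)\times\mathcal{ML}(S)$ by \cite{Brock}, so $\ell_\rho(\nu)=0$.
\end{proof}

Now let $S$ be the once-punctured torus. We identify $\T(S)$ with the upper half-plane $\HH$ as in \cite{It1}, so that an integer $m$ corresponds to $\alpha^{-m}\beta$ and $\infty$ corresponds to $\alpha$. Take $a=\alpha$ and $b^\pm=\beta^{\pm1}\alpha^{-1}\beta^{\mp1}$. Then $\Psi$ is one half of the usual Maskit parameter \cite{KS}. In particular, $\Psi(x+1)=\Psi(x)+1$ and $\im\Psi\ge1/2$.

By Minsky \cite{Mi}, $Q$ extends to a continuous bijection onto $\D(S)$ from the complement in $\ov\HH\times\ov\HH$ of the diagonal of $\partial\HH\times\partial\HH$. Also, $\Psi$ extends to a homeomorphism from $\ov\HH\sm\{\infty\}$ onto the closure of $\M$ in $\C$. The function $t$ extends continuously, with $t=u$ when $y=\infty$ and $t=v$ when $x=\infty$. Approximating each term of a sequence by a quasi-Fuchsian group, we see that Theorem \ref{pants} holds for arbitrary end invariants with $x_n\to\infty$.

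To recover Ito's theorem, suppose that $x_n,y_n\to\infty$. The criterion says that $|\om|\to\infty$ and that $\xi=(p_n+1)u-p_nv$ converges for some integers $p_n$. Since $u,v\to\infty$, this forces $p_n\ne0,-1$. Then $|\im\xi|\ge\im u+|\im v|$, so $\im x_n$ and $\im y_n$ are bounded. This is Ito's first assertion. If $u+k_n$ and $v+l_n$ converge, then $\xi$ converges exactly when $p_n$ and $(p_n+1)k_n-p_nl_n$ are eventually constant, and this condition implies $|\om|\to\infty$. This is his second assertion.

\section{The optimal error term}

We continue to assume that $c$ is a pants decomposition.

\begin{defn}
A point $z\in\M$ is \emph{$H$-plumbed} if it stays in $\M$ whenever those coordinates with $\im z_j>H$ are varied freely in the half-plane $\{\im\ge H\}$ and the others are kept fixed.
\end{defn}

Let $H>H_0$. By \eqref{kra}, a point of $\M$ is $H$-plumbed if all of its coordinates have imaginary part greater than $H$, or if none does. In particular, when $d=1$ every point is $H$-plumbed. An $H$-plumbed point is also $H'$-plumbed for $H'\ge H$.

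\begin{thm}\label{sharp}
For each $H$ there are $R,C$ such that the following holds. If $\Psi(X)$ and $\Psi(Y)$ are $H$-plumbed and $m=\min_k|\om_k|\ge R$, then for every $j$,
$$
|u'_j-u_j|+|\om'_j-\om_j|\le Cm^{-2}.
$$
\end{thm}

\begin{proof}
Choose $R\ge H$ so large that Theorem \ref{main} applies, and gives $|u'_j-u_j|<|\om'_j|/4$, whenever all $|\om_k|\ge R$. Starting from the given point $(u,v)$, let each $u_k$ with $\im u_k>R$ range over $\{\im\ge R\}$. Let each $v_k$ with $\im v_k<-R$ range over $\{\im\le-R\}$. Keep the other coordinates, and the number $m$, fixed. This defines a product $P$ of closed half-planes of admissible parameters, on which all $|\om_k|\ge R$.

Let $h$ be $u'_j-u_j$ or $\om'_j-\om_j$. The inequality $|u'_j-u_j|<|\om'_j|/4$ singles out the representative $u'_j$, so $h$ is holomorphic on $P$. By Theorem \ref{main},
$$
|h|\le C\ep(1+\im\om_j).
$$
So $h$ grows at most linearly. On the distinguished boundary of $P$ we have $\im\om_k\le2R$ for all $k$, and hence $|h|\le C\sum_k|\om_k|^{-2}$ there.

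Consider the holomorphic function
$$
g=\prod_k\Bigl(\frac{\om_k}{\om_k+im}\Bigr)^2.
$$
Since $\im\om_k>0$, we have $|g|\le\min(1,|\om_k|^2/m^2)$ for every $k$. Thus $|gh|\le Cd\,m^{-2}$ on the distinguished boundary. The Phragm\'en--Lindel\"of principle, applied in one variable at a time, gives the same bound on all of $P$. At the given point we have $|\om_k|\ge m$ for all $k$, so $|g|\ge4^{-d}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Suppose first that $\rho$ is quasi-Fuchsian. For $|\om|\ge R$, both estimates are given by Theorem \ref{sharp}. For $|\om|<R$, the modulus $|\lam|$ is bounded below by \eqref{converse}. So $|\om'-\om|$ is bounded, and the first estimate holds after enlarging $C$.

To prove \eqref{traces}, normalize $F^-=1$ and write $\rho(\beta)=E_\lam(u')D$. The matrix $D$ depends only on the restriction to the pair of pants. It is therefore close to its value at $\lam=0$, where $D_{21}\ne0$. The frame conditions say that $D^{-1}N_\lam D$ and $DN_\lam D^{-1}$ have zero diagonal. That is,
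$$
D_{21}D_{22}=\tfrac{\lam^2}4D_{12}D_{11},\qquad D_{21}D_{11}=\tfrac{\lam^2}4D_{12}D_{22}.
$$
For small $\lam$ this forces $D_{11}=D_{22}=0$. Hence
$$
\tr\rho(\alpha^k\beta)=\tr\bigl(E_\lam(u'+k)D\bigr)=\kappa\sinh\frac{\lam(u'+k)}2,
$$
with $\kappa$ independent of $k$. The traces $A,B,B'$ of $\alpha,\beta,\alpha\beta$ satisfy $A^2+B^2+B'^2=ABB'$, which gives $\kappa=\pm2i\coth(\lam/2)$. Substituting $\lam=2\pi i/\om'$ yields \eqref{traces}.

The constants are uniform, and $Q$ and $\Psi$ are continuous. So all these statements pass to arbitrary end invariants $x,y\ne\infty$, after enlarging $R$ and $C$.

For optimality, consider $Q(0,m)$ with $m$ a large integer. Here $\beta$ and $\alpha^{-m}\beta$ are parabolic, $u=i$, and $\om=2i-m$. Put $v'=u'-\om'$. By \eqref{traces}, both $z=u'$ and $z=m-v'$ solve
$$
\sinh(\lam z/2)=\pm i\tanh(\lam/2),
$$
and both are close to $i$. Therefore
$$
u'=m-v'=\frac{2i}{\lam}\arcsin\tanh\frac\lam2=i-\frac{i\lam^2}{24}+O(\lam^4).
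$$
It follows that
$$
\om'-\om=2(u'-u)=\frac{\pi^2i}{3\om^2}+O(|\om|^{-4}),
$$
so neither error is $o(|\om|^{-2})$.
\end{proof}

\end{document}
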